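\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\amp}{\mathsf{AMP}}
\newcommand{\MMSE}{\mathsf{MMSE}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\He}{He}

\title[Degree thresholds for AMP and Low-Deg]{Sharp Degree Thresholds for the Equivalence between Approximate Message Passing and Low-Degree Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

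\begin{document}

\begin{abstract}
We study how large the degree of a polynomial estimator must be for it to outperform Bayes approximate message passing (AMP) in the model
\[
Y=\frac1{\sqrt n}\theta\theta^\top+W,
\]
where $\theta$ has i.i.d.\ coordinates and $W$ is symmetric Gaussian noise. If the replica-symmetric potential has positive slope just beyond the AMP fixed point, we prove that polynomials of degree $cn$ do not improve on the limiting AMP error. The prior needs only a finite variance. With no condition on the fixed point, we prove the same for degree $n^{1/3-\varepsilon}$ and every prior with finite moments. The exponent $1/3$ is optimal: for centered priors of large skewness at the spectral threshold, polynomials of degree $n^{1/3+\varepsilon}$ beat AMP. The best previous lower bounds, due to Fu, Jones, Sohn and Wein, treat sub-Gaussian priors and reach degree $o(n)$ at a stable fixed point and $o(n^{1/5})$ at a critical one.

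The lower bounds follow from an induction that removes one coordinate at a time and pays for it with a small amount of side information. The upper bound alternates entrywise squaring with spectral filters at increasing distances from the edge of the spectrum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In many high-dimensional estimation problems, all known efficient algorithms are less accurate than the Bayes estimator. Evidence that such a gap is intrinsic usually takes the form of a lower bound against a restricted class of algorithms. Two classes are especially influential. Approximate message passing (AMP) has an exactly computable asymptotic error \cite{BM11,MV21}. Low-degree polynomials form a much larger class, in which the degree serves as a proxy for the logarithm of the running time \cite{SW22,Wei25}. We ask for which degrees the two classes have the same accuracy.

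We consider symmetric rank-one matrix estimation. The observation is
\begin{equation}\label{eq:model}
Y=\frac1{\sqrt n}\theta\theta^\top+W .
\end{equation}
The coordinates of $\theta\in\R^n$ are independent copies of $\Theta\sim\pi$, where $\pi$ does not depend on $n$ and $m_2=\E[\Theta^2]<\infty$. The matrix $W$ is symmetric and independent of $\theta$, and its entries $(W_{ij})_{i\le j}$ are independent standard Gaussians. With $Z$ a standard Gaussian independent of $\Theta$, put
\[
F(q)=F_\pi(q)=\E\Big[\E[\Theta\mid\sqrt q\,\Theta+Z]^2\Big],\qquad q\ge0 .
\]
This function is continuous and nondecreasing \cite{GWSV11}. It is the state evolution map of Bayes AMP, and the replica-symmetric potential $\Psi$ of \cite{LM19} satisfies $\Psi'(q)=(q-F(q))/2$. We set $q_\amp=0$ if $\E[\Theta]=0$ and $m_2\le1$. Otherwise $q_\amp$ is the smallest positive fixed point of $F$. For sub-Gaussian priors this agrees with the definitions in \cite{Li26,FJSW26}.

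For $k\ge1$, define
\[
\MMSE^{(k)}_{\le D}=\inf_{\deg f\le D}\E\big[(f(Y)-\theta_1\cdots\theta_k)^2\big].
\]
By exchangeability, $k=1$ gives the normalized error for the vector $\theta$, and $k=2$ gives the error per off-diagonal entry of $\theta\theta^\top$. The corresponding AMP error is $m_2^k-q_\amp^k$. The following results are known.

\begin{thm}[\cite{MW25,Li26,FJSW26}]\label{thm:known}
Let $\pi$ be sub-Gaussian.
\begin{enumerate}
\item If $\E[\Theta]\ne0$, $D\to\infty$ and $D=o(n^{1/60})$, then $\MMSE^{(1)}_{\le D}\to m_2-q_\amp$.
\item If $D=o(n)$ and $\Psi''(q_\amp)>0$, or if $D=o(n^{1/5})$, then $\liminf\MMSE^{(2)}_{\le D}\ge m_2^2-q_\amp^2$. If $D/\log n\to\infty$, then $\limsup\MMSE^{(2)}_{\le D}\le m_2^2-q_\amp^2$.
\end{enumerate}
\end{thm}

In part (1), the upper bound and the constant-degree lower bound are due to Montanari and Wein \cite{MW25}, and the growing-degree lower bound is due to Li \cite{Li26}. Part (2) is due to Fu, Jones, Sohn and Wein \cite{FJSW26}, whose lower bound also extends to $k=1$. They leave open the true complexity in the critical case $\Psi''(q_\amp)=0$. For centered priors with $m_2\le1$, a lower bound at degree $n^c$ had been proved earlier by Sohn and Wein \cite{SW25}.

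Our first result reaches linear degree with no loss in the limiting error.

\begin{thm}\label{thm:linear}
Let $\pi$ have finite variance. Suppose that $F(\bar q)<\bar q$, and let $q$ be the largest fixed point of $F$ in $[0,\bar q]$. There is $c=c(\pi,\bar q)>0$ such that, for every $k\ge1$ and every sequence $D(n)\le cn$,
\[
\liminf_{n\to\infty}\MMSE^{(k)}_{\le D(n)}\ge m_2^k-q^k .
\]
In particular, this holds with $q=q_\amp$ under the barrier condition
\begin{equation}\label{eq:barrier}
\Psi'>0\ \text{ on }(q_\amp,q_\amp+\delta)\ \text{ for some }\delta>0 .
\end{equation}
\end{thm}

Condition \eqref{eq:barrier} is weaker than $\Psi''(q_\amp)>0$. For a sub-Gaussian prior of nonzero mean that satisfies it, Theorems~\ref{thm:known} and \ref{thm:linear} give
\[
\lim_{n\to\infty}\MMSE^{(1)}_{\le D(n)}=m_2-q_\amp\qquad\text{whenever }D(n)\to\infty\text{ and }D(n)\le cn .
\]
The linear order cannot be improved. For bounded priors at non-exceptional signal strengths, degree $O_\varepsilon(n)$ comes within $\varepsilon$ of the Bayes error \cite{FJSW26}. Hence, if such a prior satisfies \eqref{eq:barrier} and has a statistical-computational gap, the degree needed to beat AMP is of order exactly $n$.

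It is natural to ask whether \eqref{eq:barrier} can be dropped. The next two theorems show that it cannot, and they identify the best exponent that holds for all priors.

\begin{thm}\label{thm:third}
Let $\pi$ have finite moments of all orders. If $D(n)\le n^{1/3-\varepsilon}$ for some $\varepsilon>0$, or if $\pi$ is bounded and $D(n)=o(n^{1/3})$, then for every $k\ge1$,
\[
\liminf_{n\to\infty}\MMSE^{(k)}_{\le D(n)}\ge m_2^k-q_\amp^k .
\]
\end{thm}

\begin{thm}\label{thm:upper}
There is a universal constant $C_0$ with the following property. Let $\pi$ be bounded, with $\E[\Theta]=0$, $m_2=1$ and $\kappa=\E[\Theta^3]\ge C_0$, so that $q_\amp=0$. If $D(n)\ge n^{1/3+C_0/\log\kappa}$, then
\[
\limsup_{n\to\infty}\MMSE^{(k)}_{\le D(n)}<1=m_2^k-q_\amp^k,\qquad k=1,2 .
\]
\end{thm}

A standardized Bernoulli$(\rho)$ variable has $\kappa\to\infty$ as $\rho\to0$. Therefore Theorem~\ref{thm:third} becomes false if $1/3$ is replaced by any larger number, even for two-point priors.

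\begin{rmk}[The spectral threshold]
If $\E[\Theta]=0$, $m_2=1$ and all moments are finite, then $F(q)=q+\frac12(\kappa^2-2)q^2+O(q^3)$ as $q\to0$ \cite{GWSV11}. All these priors are critical, but \eqref{eq:barrier} holds when $\kappa^2<2$. Thus degree $cn$ fails for every symmetric prior at the threshold, while degree slightly above $n^{1/3}$ succeeds for bounded priors of large skewness.
\end{rmk}

\begin{rmk}[What remains open]
The priors in Theorem~\ref{thm:upper} are centered. When $q_\amp>0$ and \eqref{eq:barrier} fails, we prove only the lower bound of Theorem~\ref{thm:third}, and we do not claim that $1/3$ is optimal in that subclass. We also do not determine the best constant $c$ in Theorem~\ref{thm:linear}, or the exact exponent for an individual skewed prior.
\end{rmk}

The lower bounds of \cite{Li26,FJSW26} estimate explicit dual certificates by summing over graphs. We use an induction in the style of the cavity method \cite{Tal11,LM19}, with no graph enumeration. It shares two ideas with those papers: calibration against a scalar Gaussian channel, and, as in \cite{FJSW26}, exploration of the coordinates in the manner of message passing. The centered case of Theorem~\ref{thm:third} also uses the cumulant identity of \cite{SW22}. The proof of Theorem~\ref{thm:upper} borrows trace-free spectral filters and Haar conditioning from orthogonal and vector AMP \cite{MP17,RSF19}, and exhaustive search from tensor PCA \cite{RM14}.

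\section{Proof overview}\label{sec:overview}

For the lower bounds we enlarge the model. Given a prior $\nu$, $t\in(0,1]$ and $h\ge0$, we observe
\[
Y_{ij}=\sqrt{t/n}\,\theta_i\theta_j+W_{ij}\quad(i\le j),\qquad R_i=\sqrt h\,\theta_i+Z_i ,
\]
where the $Z_i$ are further independent standard Gaussians. We take $t=1$ unless stated otherwise, and expectations involving $\Theta$ refer to the prior in use. Let $P_{h,D}$ be the orthogonal projection in $L^2$ onto the square-integrable polynomials of total degree at most $D$ in $(Y,R)$. Then
\[
\MMSE^{(k)}_{\le D}=m_2^k-\|P_{0,D}\,\theta_1\cdots\theta_k\|^2 .
\]
For $J\in[n]^k$, write $\theta_J=\theta_{J_1}\cdots\theta_{J_k}$. When $\nu$ is supported in $[-M,M]$, where always $M\ge1$, put
\[
a_k(h,D)=n^{-k}\sum_{J\in[n]^k}\|P_{h,D}\,\theta_J\|^2 .
\]
This is a low-degree analogue of the $k$th moment of the overlap. We have $a_0=1$ and $a_k\le M^{2k}$, and $a_k$ is nondecreasing in $h$ and $D$ by Lemma~\ref{lem:degrade}. For fixed $k$ and $M$, it differs from $\|P_{h,D}\,\theta_1\cdots\theta_k\|^2$ by $O(1/n)$.

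The main step removes the coordinate $\theta_n$. Its row of $Y$ plays two roles: it is used to estimate $\theta_n$, and it carries information about the other coordinates. We assign a fraction $\gamma$ of the noise variance of the row to the second role, where it is replaced by side information of strength $M^2/(\gamma n)$. The first role reduces to a scalar problem.

\begin{lem}\label{lem:step}
Let $\nu$ be supported in $[-M,M]$. Let $k\ge0$, $\gamma\in(0,1)$ and $h'\ge h+M^2/(\gamma n)$. There are a polynomial $\psi(x_1,x_2)$ of degree at most $D$ and functions $v_{lij}\ge0$ on $[-M,M]$, indexed by $l,i,j\ge0$, such that
\begin{gather}
\sum_{l,i,j}\frac{\E[v_{lij}(\Theta)^2]}{l!\,i!\,j!}\le1,\label{eq:v}\\
a_{k+1}(h,D)\le\E[\Theta\,\psi(\Theta,\Theta^2)]^2+M^2\sum_{r=1}^k\binom kr\Big(\frac{M^2}n\Big)^ra_{k-r}(h',D).\label{eq:step}
\end{gather}
Moreover, with $u_{lij}^2=\sum_{r\ge0}\gamma^rv_{l+r,i,j}^2/r!$, we have for $|\tau|\le M$ and $m+j\le D$,
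\begin{equation}\label{eq:deriv}
|\partial_1^m\partial_2^j\psi(\tau,\tau^2)|\le n^{-j/2}\sum_{l+i=m}\binom ml\sqrt{t^l\,h^i\,a_{k+l}(h',D-l)}\;u_{lij}(\tau).
\end{equation}
\end{lem}

The sum of the order and the degree is $k+1+D$ on the left of \eqref{eq:step}. It is at most $k+D$ in every term on the right of \eqref{eq:step} and \eqref{eq:deriv}. The recursion therefore ends after $k+D$ steps, and the total side information is $O((k+D)/(\gamma n))$.

\begin{lem}\label{lem:coarse}
Let $\nu$ be supported in $[-M,M]$. Suppose that $s>0$, $\gamma\in(0,1)$ and an integer $T$ satisfy
\[
F_\nu\Big(\frac{ts}{1-\gamma}+h+\frac{TM^2}{\gamma n}\Big)+\frac{M^6}n+M^2\big(e^{TM^2/(ns)}-1\big)\le s .
\]
Then $a_k(h,D)\le s^k$ whenever $k+D\le T$.
\end{lem}

At degree $cn$, this lemma loses a constant that depends on $c$. To remove the loss, fix a sequence $D(n)$ and define, for any prior $\nu$ of finite variance,
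\[
\rho_\nu(h)=\sup_{k\ge1}\ \limsup_{n\to\infty}\|P_{h,D(n)}\,\theta_1\cdots\theta_k\|^{2/k}.
\]
This function is finite and nondecreasing. We write $\rho_\nu(h+)$ for its right limit. The next two lemmas hold for every sequence $D(n)$.

\begin{lem}\label{lem:self}
If $\nu$ is bounded, then $\rho_\nu(h+)\le F_\nu\big(\rho_\nu(h+)+h\big)$.
\end{lem}

\begin{lem}\label{lem:reveal}
Let $\mu=(1-p)\nu+p\nu'$, where $\nu$ is bounded and $e=p\int x^2\,d\nu'<\infty$. Then $\rho_\mu(h)\le\rho_\nu(h')+e$ for every $h'>h+e$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Let $\pi_M$ be the law of $\Theta$ given $|\Theta|\le M$, and put $e_M=\E[\Theta^2;|\Theta|>M]$. By continuity there are $s\in(0,\bar q)$ and $h_0>0$ with $F(s+3h_0)<s$. By Lemma~\ref{lem:trunc}, we can fix $M_0$ such that
\[
F_{\pi_{M_0}}(s+3h_0)<s,\qquad\Pb(|\Theta|\le M_0)\ge\tfrac12,\qquad2e_{M_0}<\min\{h_0,\bar q-s\}.
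\]
Apply Lemma~\ref{lem:coarse} to $\pi_{M_0}$ with $h=2h_0$ and $T=\lfloor2cn\rfloor$, choosing first $\gamma$ and then $c$ small. It gives $\rho_{\pi_{M_0}}(2h_0)\le s$ for every sequence $D(n)\le cn$. Lemma~\ref{lem:reveal} then gives $\rho_{\pi_M}(h_0)\le\bar q$ for all $M\ge M_0$, with the same $c$.

Put $r_M=\rho_{\pi_M}(e_M+)$. For $M\ge M_0$, Lemmas~\ref{lem:self} and \ref{lem:reveal} yield
\[
r_M\le\bar q,\qquad r_M\le F_{\pi_M}(r_M+e_M),\qquad\rho_\pi(0)\le r_M+e_M .
\]
Let $r$ be a limit point of $r_M$ as $M\to\infty$. By Lemma~\ref{lem:trunc} and continuity, $\rho_\pi(0)\le r\le\bar q$ and $r\le F(r)$. Since $F(\bar q)<\bar q$, the map $F$ has a fixed point in $[r,\bar q]$. Hence $\rho_\pi(0)\le q$, which is the assertion.
\end{proof}

Theorem~\ref{thm:third} is proved in \S\ref{sec:critical}. When $q_\amp>0$, lowering $t$ by a constant times $\sqrt{D/n}$ creates enough of a barrier for Lemma~\ref{lem:coarse}. This changes the correlation by a factor of at most $t^{-D}$, which tends to one if $D=o(n^{1/3})$. When $q_\amp=0$, we insert a cumulant expansion into \eqref{eq:step} instead.

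Theorem~\ref{thm:upper} is proved in \S\ref{sec:upper}. At the spectral threshold, the eigenvectors of $Y/\sqrt n$ at distance about $\sigma^2$ from the edge span a space of dimension about $n\sigma^3$. This space has squared overlap about $\sigma$ with the signal. Suppose we have a vector in it with that overlap. Squaring its entries and projecting onto the eigenvectors at scale $\sigma'=c\kappa\sigma$ produces a vector with squared overlap about $\sigma'$. Each round multiplies the overlap by $c\kappa$ and the degree by a universal constant. We start the process just above $\sigma=n^{-1/3}$, where the dimension is small enough for exhaustive search.

\section{Bounding the low-degree MMSE by removing one coordinate}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $P=P_{h,D}$. By exchangeability, and by counting the indices equal to $n$,
\[
a_{k+1}(h,D)=n^{-k}\sum_{r=0}^k\binom kr\sum_{J\in[n-1]^{k-r}}\|P\,\theta_n^{r+1}\theta_J\|^2 .
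\]
Given $\theta_n$, the last row of $Y$ is side information of strength at most $M^2/n$ on the other coordinates. Conditioning on $\theta_n$ and using Lemma~\ref{lem:degrade}, we get $\|P\,\theta_n^{r+1}\theta_J\|^2\le M^{2r+2}\|P_{h',D}\,\theta_J\|^2$. This bounds the terms with $r\ge1$ as in \eqref{eq:step}.

Let $b$ be the term with $r=0$. Choose polynomials $f=(f_J)_{J\in[n-1]^k}$ of degree at most $D$ with
\[
\E|f|^2\le1,\qquad\sqrt b=n^{-k/2}\,\E\Big[\theta_n\sum_J\theta_Jf_J\Big].
\]
Let $(\theta',Y',R')$ denote the variables that do not involve the index $n$. The remaining observations are $y=(Y_{in})_{i<n}$, $z=R_n$ and $w=Y_{nn}$. Let $p(y,z,w)$ be the average of $f$ over standard Gaussian noise added to $(y,z,w)$. It is a polynomial of total degree at most $D$ in $(y,z,w,Y',R')$. Put
\begin{gather*}
\xi(x_1,x_2)=\big(\sqrt{t/n}\,x_1\theta',\ \sqrt h\,x_1,\ \sqrt{t/n}\,x_2\big),\qquad
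\psi(x_1,x_2)=n^{-k/2}\,\E\big\langle\theta'^{\otimes k},p(\xi(x_1,x_2))\big\rangle,\\
v_{lij}(\tau)^2=\E\big|\nabla_y^l\partial_z^i\partial_w^jp(\xi(\tau,\tau^2))\big|^2 ,
\end{gather*}
where the expectations are over $(\theta',Y',R')$. Then $\sqrt b=\E[\Theta\psi(\Theta,\Theta^2)]$, which completes \eqref{eq:step}. Lemma~\ref{lem:hermite}, applied conditionally on $(\theta,Y',R')$, gives \eqref{eq:v}.

Fix $\tau$, and let $Q_{lij}(y)=\nabla_y^l\partial_z^i\partial_w^jp(y,\sqrt h\tau,\sqrt{t/n}\,\tau^2)$. This is a tensor of order $k+l$ whose entries have degree at most $D-l$ in $(y,Y',R')$. By the chain rule,
\begin{equation}\label{eq:chain}
\partial_1^m\partial_2^j\psi(\tau,\tau^2)=\Big(\frac tn\Big)^{j/2}\sum_{l+i=m}\binom ml\sqrt{t^lh^i}\;n^{-(k+l)/2}\,\E\big\langle\theta'^{\otimes(k+l)},Q_{lij}(\sqrt{t/n}\,\tau\theta')\big\rangle .
\end{equation}
The last factor is not yet a polynomial in observed quantities. Introduce a new observation $R''=\sqrt\epsilon\,\theta'+Z''$ with $\epsilon=M^2/(\gamma n)$. The vector $\sqrt{t/(n\epsilon)}\,\tau R''$ equals $\sqrt{t/n}\,\tau\theta'$ plus Gaussian noise of variance $t\tau^2/(n\epsilon)\le\gamma$. By Lemma~\ref{lem:hermite}, there is a tensor $\widetilde Q$ of polynomials of degree at most $D-l$ in $(R'',Y',R')$ such that
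\[
\E[\widetilde Q\mid\theta',Y',R']=Q_{lij}(\sqrt{t/n}\,\tau\theta'),\qquad\E|\widetilde Q|^2\le\sum_{r\ge0}\frac{\gamma^r}{r!}v_{l+r,i,j}(\tau)^2=u_{lij}(\tau)^2 .
\]
Since $h+\epsilon\le h'$, Lemma~\ref{lem:degrade} and Cauchy--Schwarz give
\[
n^{-(k+l)/2}\big|\E\langle\theta'^{\otimes(k+l)},\widetilde Q\rangle\big|\le\sqrt{a_{k+l}(h',D-l)}\;u_{lij}(\tau).
\]
Substituting into \eqref{eq:chain} proves \eqref{eq:deriv}.
\end{proof}

We record a consequence. Let $m_0\le\infty$, and suppose that $a_{k+l}(h',D-l)\le As^{k+l}$ for $0\le l\le\min\{m_0,D\}$. Put $S=ts/(1-\gamma)+h$. For $m\le m_0$, Cauchy--Schwarz in \eqref{eq:deriv} gives
\[
|\partial_1^m\partial_2^j\psi(\tau,\tau^2)|^2\le As^kn^{-j}S^m\sum_{l+i=m}\binom ml(1-\gamma)^lu_{lij}(\tau)^2 .
\]
The binomial theorem shows that $\sum_l(1-\gamma)^lu_{lij}^2/l!=\sum_lv_{lij}^2/l!$. Hence, by \eqref{eq:v},
\begin{equation}\label{eq:scalar}
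\sum_{m\le m_0}\sum_{j\ge0}\frac{S^{-m}n^j}{m!\,j!}\,\E\big[\big(\partial_1^m\partial_2^j\psi(\Theta,\Theta^2)\big)^2\big]\le As^k .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:coarse}]
Put $\epsilon=M^2/(\gamma n)$ and $h_j=h+(T-j)\epsilon$. We show by induction on $j\le T$ that $a_k(h_j,D)\le s^k$ whenever $k+D\le j$. This is trivial for $k=0$, and hence for $j=0$. Suppose it holds for some $j<T$, and let $k+1+D\le j+1$. Apply Lemma~\ref{lem:step} with $(h_{j+1},h_j)$ in place of $(h,h')$. The sum in \eqref{eq:step} is at most $s^kM^2(e^{TM^2/(ns)}-1)$, and \eqref{eq:scalar} holds with $A=1$ and $m_0=\infty$.

Consider the scalar observations $X_1=\Theta+Z/\sqrt S$ and $X_2=\Theta^2+\sqrt nZ'$, with independent standard Gaussian $Z,Z'$. By Lemma~\ref{lem:hermite}, there is a polynomial $g(X_1,X_2)$ with $\E[g\mid\Theta]=\psi(\Theta,\Theta^2)$ whose second moment is the left side of \eqref{eq:scalar}. Therefore
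\[
\E[\Theta\psi(\Theta,\Theta^2)]^2=\E[\Theta g]^2\le s^k\,\E\big[\E[\Theta\mid X_1,X_2]^2\big]\le s^k\Big(F_\nu(S)+\frac{M^6}n\Big).
\]
For the last step, Pinsker's inequality bounds the gain from observing $X_2$ by $2M^2I(\Theta;X_2\mid X_1)$, and $I(\Theta;X_2\mid X_1)\le I(\Theta;X_2)\le M^4/(2n)$. Since $F_\nu$ is nondecreasing, the hypothesis now gives $a_{k+1}(h_{j+1},D)\le s^{k+1}$.
\end{proof}

\section{The exact error at linear degree}

\begin{proof}[Proof of Lemma~\ref{lem:self}]
Put $\alpha_k(h)=\limsup_na_k(h,D(n))$, so that $\rho_\nu(h)=\sup_{k\ge1}\alpha_k(h)^{1/k}$. We first prove that, for fixed $k\ge0$, $A,s>0$ and $h<h'$,
\begin{equation}\label{eq:limitstep}
\alpha_{k+l}(h')\le As^{k+l}\ \text{ for all }l\ge0\quad\Longrightarrow\quad\alpha_{k+1}(h)\le As^kF_\nu(s+h).
\end{equation}
Fix $\gamma\in(0,1)$. For large $n$, Lemma~\ref{lem:step} applies and gives polynomials $\psi_n$. The sum in \eqref{eq:step} is $O(1/n)$.

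The trivial bound $a_{k+l}\le M^{2(k+l)}$ gives \eqref{eq:scalar} with $m_0=\infty$, with $S_1=M^2/(1-\gamma)+h$ in place of $S$, and with right side $M^{2k}$. The same inequality then holds, without the expectation, at some point $\tau_n\in[-M,M]$. Taylor expansion at $(\tau_n,\tau_n^2)$ and Cauchy--Schwarz give
\[
|\psi_n(x_1,x_2)|\le M^k\exp\Big(\frac{S_1|x_1-\tau_n|^2}2+\frac{|x_2-\tau_n^2|^2}{2n}\Big),\qquad(x_1,x_2)\in\mathbb C^2 .
\]
Pass to a subsequence that attains $\alpha_{k+1}(h)$. By Montel's theorem, we may assume that $\psi_n$ converges locally uniformly, with all derivatives, to an entire function $\psi$. The limit is bounded in $x_2$, so it depends only on $x_1$. Thus $\alpha_{k+1}(h)\le\E[\Theta\psi(\Theta)]^2$.

Now use \eqref{eq:scalar} with $m_0$ fixed and $A+o(1)$ in place of $A$. Letting $n\to\infty$ and then $m_0\to\infty$ gives
\[
\sum_{m\ge0}\frac{S^{-m}}{m!}\E[\psi^{(m)}(\Theta)^2]\le As^k,\qquad S=\frac s{1-\gamma}+h .
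\]
Lemma~\ref{lem:entire} yields $\alpha_{k+1}(h)\le As^kF_\nu(S)$. Letting $\gamma\downarrow0$ proves \eqref{eq:limitstep}.

Next fix $h'>0$ and $s>\rho_\nu(h')$, and choose any $\Phi>F_\nu(s+h')$. We claim that
\[
\alpha_k(h)\le\Phi^rs^{k-r}\qquad\text{for all }h<h'\text{ and }k\ge r\ge0 .
\]
For $r=0$ this follows from monotonicity. To pass from $r$ to $r+1$, apply \eqref{eq:limitstep} with $A=(\Phi/s)^r$ and with a point of $(h,h')$ in place of $h'$. Taking $r=k$ gives $\rho_\nu(h)\le\Phi$. By continuity of $F_\nu$, we conclude that $\rho_\nu(h+)\le F_\nu(\rho_\nu(h')+h')$ whenever $h<h'$. Now let $h'\downarrow h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reveal}]
Let $\cL$ be the set of coordinates drawn from $\nu'$, and condition on $\cL$ and $\theta_\cL$. The other coordinates are then i.i.d.\ with law $\nu$. The entries $Y_{ij}$ with $i\in\cL$ and $j\notin\cL$ give side information of strength $|\theta_\cL|^2/n$ on them. This strength tends to $e$ in probability, so it is at most $h'-h$ with probability $1-o(1)$.

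Put $c_j=\|P_{h',D(n)}\,\theta_1\cdots\theta_j\|^2$ under the prior $\nu$, with $c_0=1$. For a square-integrable polynomial $f$ of degree at most $D(n)$, Lemma~\ref{lem:degrade} shows that, on the above event,
\[
\E[\theta_1\cdots\theta_kf\mid\cL,\theta_\cL]^2\le\Big(\prod_{i\in\cL\cap[k]}\theta_i^2\Big)\,c_{k-|\cL\cap[k]|}\;\E[f^2\mid\cL,\theta_\cL].
\]
The complementary event contributes $o(1)\|f\|$ to $\E[\theta_1\cdots\theta_kf]$, because $\theta_1^2\cdots\theta_k^2$ is integrable and its law does not depend on $n$. By Cauchy--Schwarz, under the prior $\mu$,
\[
\|P_{h,D(n)}\,\theta_1\cdots\theta_k\|^2\le\sum_{j=0}^k\binom kje^jc_{k-j}+o(1)\le\big(\rho_\nu(h')+e\big)^k+o(1).\qedhere
\]
\end{proof}

\section{The lower bound without a barrier}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:third}]
We may assume that $\varepsilon<1/3$ and $m_2>0$. If $\pi$ is bounded, let $M\ge1$ be a constant that bounds its support. Otherwise let $M=n^{\varepsilon/20}$. Choose integers $T\ge D+k$ with
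\begin{equation}\label{eq:T}
T\to\infty,\qquad T=o(n^{1/3}M^{-12}).
\end{equation}
Since all moments are finite, we can write $\pi=(1-p)\nu+p\nu'$, where $p=O(n^{-3})$ and $\nu$ is supported in $[-M,M]$. If $q_\amp>0$, we take $\nu=\pi_M$. If $q_\amp=0$, we also rescale the mass of $\pi_M$ on one half-line by a factor $1-O(n^{-3})$, so that $\nu$ is centered.

With probability $1-o(1)$, all coordinates are drawn from $\nu$. The complementary event contributes $o(1)\|f\|$ to $\E[\theta_1\cdots\theta_kf]$. It therefore suffices to prove that $a_k(0,D)\le q_\amp^k+o(1)$ for the prior $\nu$.

\smallskip
\emph{The case $q=q_\amp>0$.} Put
\[
\gamma=M^3\sqrt{T/n},\qquad s=q+\gamma,\qquad t=\frac{(1-\gamma)(q-\gamma)}{q+\gamma}.
\]
Then $T\gamma\to0$ and $ts/(1-\gamma)+TM^2/(\gamma n)\le q$. Lemma~\ref{lem:trunc} gives $F_\nu(q)\le q+O(n^{-3})$. The left side of the hypothesis of Lemma~\ref{lem:coarse}, with $h=0$, is therefore at most $q+O(\gamma^2)\le s$. Hence $a_k(0,D)\le s^k$ at signal strength $t$.

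By Lemma~\ref{lem:hermite}, a degree-$D$ polynomial at strength $1$ corresponds to one at strength $t$ with the same conditional mean given $\theta$, and with second moment at most $t^{-D}$ times as large. So at strength $1$ we have $a_k(0,D)\le t^{-D}s^k=q^k+o(1)$.

\smallskip
\emph{The case $q_\amp=0$.} Here $t=1$, $\nu$ is centered, and its variance is at most $1+O(p)$. Define joint cumulants $K_{mj}$ by
\[
\frac{\E[\Theta e^{x\Theta+y\Theta^2}]}{\E[e^{x\Theta+y\Theta^2}]}=\sum_{m,j\ge0}K_{mj}\frac{x^my^j}{m!\,j!}.
\]
Clearing the denominator and comparing coefficients shows that, for every polynomial $\psi$,
\begin{equation}\label{eq:cum}
\E[\Theta\psi(\Theta,\Theta^2)]=\sum_{m,j}\frac{K_{mj}}{m!\,j!}\,\E[\partial_1^m\partial_2^j\psi(\Theta,\Theta^2)].
\end{equation}
We have $K_{00}=0$ and $0\le K_{10}\le1+O(p)$. The quotient above is at most $4M$ in modulus for complex $|x|,|y|\le1/(4M^2)$. By Cauchy's estimate, $|K_{mj}|\le(m+j)!\,L^{m+j}$, where $L=16M^3$.

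Use Lemma~\ref{lem:step} with $\gamma=1/4$, and set $w_1=1$ and $w_d=2^{-d}$ for $d\ge2$. We claim that
\begin{equation}\label{eq:weights}
\sum_{(l,i,j)\ne0}\frac{w_{l+i+j}\,\E[u_{lij}(\Theta)^2]}{l!\,i!\,j!}\le1 .
\end{equation}
Indeed, the coefficient of $\E[v_{mij}^2]/(m!\,i!\,j!)$ on the left is $\sum_l\binom ml4^{l-m}w_{l+i+j}$, summed over $l\le m$ with $(l,i,j)\ne0$. It equals $1$ if $m+i+j=1$. If $m+i+j\ge2$, it is at most $2^{-i-j}(3/4)^m+1/4<1$. So \eqref{eq:weights} follows from \eqref{eq:v}.

Suppose that $a_{k+l}(h',D-l)\le s^{k+l}$ for all $l\le D$, and that $S=s+h+1/n$ satisfies $4L^2SD\le1$. Combining \eqref{eq:deriv}, \eqref{eq:cum} and \eqref{eq:weights} by Cauchy--Schwarz gives
\begin{align}
\E[\Theta\psi(\Theta,\Theta^2)]^2&\le s^k\Big(K_{10}^2(s+h)+\frac{L^2}n+\sum_{d=2}^Dd!\,(2L^2S)^d\Big)\notag\\
&\le s^k\Big(K_{10}^2(s+h)+\frac{L^2}n+16L^4S^2\Big).\label{eq:centered}
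\end{align}

Now put $s_0=1/(600L^4T)$, $s_j=s_0(1+j/T)$ and $h_j=4(T-j)M^2/n$. We show by induction on $j\le T$ that $a_k(h_j,D)\le s_j^k$ for all pairs $(k,D)$ with $k+D\le j$. As before, $k=0$ is trivial. In the inductive step, take $s=s_j$, $h=h_{j+1}$ and $h'=h_j$. By \eqref{eq:T}, for large $n$,
\[
S\le3s_0,\qquad16L^4S^2\le\frac{s_0}{4T},\qquad h_0+\frac{L^2}n+p+\frac{M^4}{ns_0}=o\Big(\frac{s_0}T\Big).
\]
Thus \eqref{eq:centered} is at most $s^ks_{j+1}$. With $x=M^4/(ns^2)$, the sum in \eqref{eq:step} is at most $s^{k+1}((1+x)^k-1)$, because $s\le M^2$. Since $s(1+x)\le s_{j+1}$, we obtain
\[
a_{k+1}(h_{j+1},D)\le s_{j+1}\,s^k(1+x)^k\le s_{j+1}^{k+1}.
\]
This closes the induction. Taking $j=T$ gives $a_k(0,D)\le(2s_0)^k\to0$.
\end{proof}

\section{Beating AMP at the spectral threshold}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. The constants $c,C$ are universal, while $c_\pi,C_\pi,\sigma_\pi$ may depend on the prior. We take $\kappa$ larger than a universal constant, and $n$ large in terms of $\pi$. We write $|\cdot|$ for the Euclidean norm of a vector or tensor, and $\|\cdot\|$ for the operator norm.

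The estimator may use independent auxiliary randomness, since averaging it out preserves the degree and does not increase the error. After adding noise to the diagonal, we may therefore work with
\[
H=Y/\sqrt n=W_0+\lambda uu^\top,\qquad u=\theta/|\theta|,\qquad\lambda=|\theta|^2/n,
\]
where $W_0$ is a GOE matrix with off-diagonal variance $1/n$. Given $\theta$, the law of $H$ is invariant under conjugation by the group $O(u^\perp)$ of orthogonal maps that fix $u$. Put
\[
\cT(a,b,d)=\sqrt n\sum_ia_ib_id_i,\qquad\|a\|_*=n^{1/4}\Big(\sum_ia_i^4\Big)^{1/4},\qquad\kappa_n=\cT(u,u,u).
\]
Then
\begin{equation}\label{eq:holder}
|\cT(a,b,d)|\le|a|\,\|b\|_*\|d\|_*,\qquad\|a\|_*\le n^{1/4}|a| .
\end{equation}
Except with probability $e^{-c_\pi n}$, we have $\lambda\ge1/2$ and $|\kappa_n-\kappa|\le\kappa/10$. We include these conditions in all good events below.

\subsection{Two probabilistic estimates}

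Let $\mu$ be the spectral measure of $H$ at $u$, and define
\begin{gather*}
I_\sigma=[2-10^4\sigma^2,\,2-10^{-4}\sigma^2],\qquad\hat I_\sigma=[2-10^5\sigma^2,\,2-10^{-5}\sigma^2],\\
J_\sigma=\{x:|x|\ge2-10^5\sigma^2\}.
\end{gather*}
A \emph{filter at scale $\sigma$} is a function $g(x)=g^+(x)-g^+(-x)$, where $\mathbf 1_{I_\sigma}\le g^+\le\mathbf 1_{\hat I_\sigma}$ and the superlevel sets of $g^+$ are intervals.

\begin{lem}\label{lem:spectrum}
Let $n^{-1/3}\log^2n\le\sigma\le\sigma_\pi$, and let $A=g(H)$ for a filter $g$ at scale $\sigma$. With probability at least $1-e^{-cn\sigma^3}$, the matrix $H$ has at most $Cn\sigma^3$ eigenvalues in $J_\sigma$, and
\[
\mu(J_\sigma)\le C\sigma,\qquad\ip u{Au}\ge\sigma/5,\qquad\sigma/4\le|Au|^2\le C\sigma .
\]
If $\log^2n\le B\le n\sigma^3$, then $|\Tr A|\le C\sqrt{Bn\sigma^3}$ with probability at least $1-e^{-cB}$. Finally,
\begin{equation}\label{eq:tail}
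\Pb(\|H\|>2+x)\le e^{-c_\pi nx^{3/2}}\qquad\text{for all }x\ge n^{-2/3}\log^4n .
\end{equation}
\end{lem}

\begin{proof}
We use the facts recalled in \S\ref{sec:rmt}. For $B\ge\log^2n$, the counting estimate \eqref{eq:count} holds for all $x$ simultaneously with probability $1-e^{-cB}$. This follows from monotonicity and a union bound over the quantiles of $\bar N$. It holds for $-W_0$ as well, and the counts for $H$ differ from those for $W_0$ by at most one. This gives the bound on the number of eigenvalues. Integrating over the superlevel sets of $g^+$ gives the bound on $\Tr A$, because the semicircle law is symmetric.

Let $z=2+\sigma^2$ and $B=\delta n\sigma^3$, where $\delta$ is a small universal constant. By \eqref{eq:edge} we may assume that $\|W_0\|\le2+\sigma^2/2$. The Stieltjes transform of the semicircle law at $z$ is $1-\sigma+O(\sigma^2)$. Integrating \eqref{eq:count} against $(z-x)^{-2}$ and $(z-x)^{-3}$ gives
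\[
\Big|\frac1n\Tr(z-W_0)^{-1}-(1-\sigma)\Big|\le C\sqrt\delta\,\sigma+C\sigma^2,\qquad\Tr(z-W_0)^{-2}\le\frac{Cn}\sigma .
\]
By orthogonal invariance and \eqref{eq:sphere}, the number $\Gamma=\ip u{(z-W_0)^{-1}u}$ is within $\sigma/4$ of $1-\sigma$. Hoeffding's inequality gives $|\lambda-1|\le\sigma/4$. For $\sigma\le\sigma_\pi$, all of this holds with probability $1-e^{-cn\sigma^3}$. Then $\lambda\Gamma<1$, so $z-H$ is positive definite and $\|H\|\le2+\sigma^2$. By the Sherman--Morrison formula,
\begin{equation}\label{eq:resolvent}
\mathcal R(\sigma):=\int\frac{d\mu(x)}{2+\sigma^2-x}=\frac\Gamma{1-\lambda\Gamma}\in\Big[\frac1{2\sigma},\frac3\sigma\Big].
\end{equation}
The bound on $\|H\|$ proves \eqref{eq:tail} for $x\le\sigma_\pi^2$. For larger $x$, use monotonicity, $\lambda\le C_\pi$ and \eqref{eq:edge}.

The upper bound in \eqref{eq:resolvent} gives $\mu(J_\sigma\cap\R_+)\le C\sigma$. The same argument for $-W_0$ gives $\ip u{(z+H)^{-1}u}\le\ip u{(z+W_0)^{-1}u}\le1$, so $\mu(J_\sigma\cap\R_-)\le C\sigma^2$.

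Now use \eqref{eq:resolvent} also at the scales $100\sigma$ and $\sigma/100$. The part of $\mathcal R(\sigma)$ to the left of $I_\sigma$ is at most $2\mathcal R(100\sigma)\le0.06/\sigma$. The mass of $\mu$ to the right of $I_\sigma$ is at most $2(\sigma/100)^2\mathcal R(\sigma/100)\le0.06\sigma$, and it contributes at most $0.12/\sigma$. Thus $I_\sigma$ contributes at least $0.32/\sigma$, which forces $\mu(I_\sigma)\ge\sigma/4$. The bounds on $Au$ follow.
\end{proof}

\begin{lem}\label{lem:subspace}
Let $\log^2n\le B\le n^{1/4}$. Let $\cS\ni u$ be a random subspace of dimension at most $B$ whose law, given $\theta$, is $O(u^\perp)$-invariant. With probability at least $1-e^{-cB}$, all $a,b,d\in\cS$ of norm at most one satisfy
\begin{gather*}
\|a\|_*\le C+C_\pi|\ip au|,\qquad\big|\cT(a,a,a)-\kappa_n\ip au^3\big|\le\big(C+C_\pi|\ip au|\big)\sqrt{B/n},\\
\big|\cT(a,b,d)-\kappa_n\ip au\ip bu\ip du\big|\le C_\pi\sqrt{B/n}.
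\end{gather*}
\end{lem}

\begin{proof}
The last bound follows from the second by polarization. After enlarging $\cS$, we may assume that $\cS\cap u^\perp$ is a uniformly random subspace of $u^\perp$ of dimension $\lfloor B\rfloor$. We may also assume that $\max_i|u_i|\le C_\pi/\sqrt n$ and, by Hoeffding's inequality, that $|\sum_iu_i|\le C_\pi\sqrt B$. Decompose $a$ along $u$ and $u^\perp$. It suffices to prove that all unit vectors $y\in\cS\cap u^\perp$ satisfy
\[
\|y\|_*\le C,\qquad|\cT(y,y,y)|\le C\sqrt{B/n},\qquad|\cT(u,y,y)|+|\cT(u,u,y)|\le C_\pi\sqrt{B/n}.
\]
Each quantity is a norm or a form of degree at most three in $y$. Its supremum is therefore at most twice its maximum over a net of $e^{CB}$ points. So it is enough to treat one uniformly random $y$, with failure probability $e^{-C'B}$ for a large universal $C'$.

Take $y$ proportional to $\zeta-\ip\zeta uu$, where $\zeta$ is standard Gaussian. Since $B\le n^{1/4}$, the standard tail bounds for sums of powers of independent Gaussians give, with the required probability,
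\begin{gather*}
|\zeta|^2\ge\frac n2,\qquad|\ip\zeta u|\le C\sqrt B,\qquad\sum_i\zeta_i^4\le Cn,\qquad\Big|\sum_i\zeta_i^3\Big|\le C\sqrt{Bn},\\
\Big|\sum_iu_i(\zeta_i^2-1)\Big|\le C_\pi\sqrt B,\qquad\Big|\sum_iu_i^2\zeta_i\Big|\le C_\pi\sqrt{B/n}.
\end{gather*}
Expanding $y$ gives the stated bounds.
\end{proof}

\subsection{Parameters and filters}

Let $\Lambda=c_0^2\kappa/2$ and $\eta=C_1/\log\kappa$, where the universal constants $c_0$ and $C_1$ are fixed in \S\ref{sec:amplify}. Put
\[
m=\lceil n^{4\eta}\rceil,\qquad\sigma_s=\Lambda^s(m/n)^{1/3},\qquad K=m^{68},\qquad\Delta=K^6\sigma_0^2 .
\]
Let $S$ be the largest index with $\sigma_S\le\sigma_\pi$, so that $\sigma_S\ge\sigma_\pi/\Lambda$. For large $\kappa$, we have $K\le n^{1/4}$ and $\Delta\le1$.

\begin{lem}\label{lem:filter}
For $0\le s\le S$, there are a filter $g_s$ at scale $\sigma_s$ and a polynomial $p_s$ of degree at most $\ell=\lceil CK^5/\sigma_0\rceil$ such that $|p_s-g_s|\le e^{-K^2}$ on $[-2-\Delta,2+\Delta]$.
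\end{lem}

\begin{proof}
Substitute $x=(2+\Delta)\cos\phi$ with $\phi\in[0,\pi]$. On $\hat I_{\sigma_s}$ we have $|dx/d\phi|\le C\sqrt{\Delta+\sigma_s^2}$. Hence each of the two components of $\hat I_{\sigma_s}\setminus I_{\sigma_s}$ has angular length at least $w=c\sigma_0^2/\sqrt\Delta=c\sigma_0/K^3$.

Enlarge the angular image of $I_{\sigma_s}$ by $w/2$ on each side. Convolve its indicator with $K^2$ uniform densities on centered intervals of length $w/K^2$. The result is log-concave in $\phi$ and defines $g_s^+$. Its $j$th cosine coefficient is at most $C(2K^2/(jw))^{K^2}$ in absolute value. Truncating the cosine series at $j=\lceil8K^2/w\rceil$ gives a polynomial in $x$, whose odd symmetrization is $p_s$.
\end{proof}

We first analyze the estimator with the exact matrices $A_s=g_s(H)$. Let $E_s$ be the span of the eigenvectors of $H$ with eigenvalues in $J_{\sigma_s}$, and let $\Pi_s$ be the projection onto it. Put $\tilde u_s=u-\Pi_su$. The range of $A_s$ lies in $E_s$. Since $\Lambda>10^5$, the matrix $A_{s+1}$ vanishes on $E_s$.

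We construct $x_s\in E_s$ such that, with probability at least $1-e^{-c\sqrt m}$, the following hold for all $s\le S$, with a universal constant $C_2$:
\begin{equation}\label{eq:invariant}
\begin{gathered}
|x_s|\le1,\qquad\|x_s\|_*\le C_2,\qquad\ip u{x_s}\ge c_0\sqrt{\sigma_s},\\
\big|\cT(\tilde u_s,x_s,x_s)-\kappa_n|\tilde u_s|^2\ip u{x_s}^2\big|\le C_\pi\sqrt{m/n}.
\end{gathered}
\end{equation}
Throughout, we work on the events of Lemma~\ref{lem:spectrum} at the scales $\sigma_s$, with $B=\sqrt m$ in the trace bound. In particular $|\Pi_su|^2\le C\sigma_s$. We take $\sigma_\pi$ so small that $|\tilde u_s|^2\ge1/2$, $\dim E_s\le n/4$, and the term $C_\pi|\ip au|$ in Lemma~\ref{lem:subspace} is at most one whenever $|\ip au|\le|\Pi_su|$.

\subsection{The initial vector}

We need a polynomial that caps the norm of a vector. For $r>0$ and odd $k$, let
\[
\Sigma_{r,k}(z)=(-1)^{(k-1)/2}\,r\,T_k\Big(\frac{|z|}{kr}\Big)\frac z{|z|},
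\]
where $T_k$ is the Chebyshev polynomial. This is a polynomial map of degree $k$ on any Euclidean space. For $|z|\le kr$ it equals $r\sin(k\arcsin(|z|/(kr)))\,z/|z|$. Therefore:
\begin{itemize}
\item if $|z|\le r$, then $\Sigma_{r,k}(z)=\vartheta z$ with $\vartheta\in[1/2,1]$;
\item if $|z|\le kr$, then $|\Sigma_{r,k}(z)|\le r$;
\item for all $z$, we have $|\Sigma_{r,k}(z)|\le r(1+2|z|/r)^k$.
\end{itemize}

For a tensor $z\in(\R^m)^{\otimes3}$, write $z(w)=\ip z{w^{\otimes3}}$. Let $\bar w(z)$ be the mean of the probability measure on the unit ball of $\R^m$ with density proportional to $e^{\sqrt m\,z(w)}$. The map $\bar w$ is $\sqrt m$-Lipschitz. Let $\tilde w$ be its Bernstein polynomial on the cube $[-m^3,m^3]^{m^3}$, of degree $m^{11}$ in each variable. On the cube, $\tilde w(z)$ is the expectation of $\bar w$ at a random point whose coordinates have means $z$ and variances at most $m^6/m^{11}$. So $|\tilde w|\le1$ and $|\tilde w-\bar w|\le m^{-1/2}$ there. The total degree of $\tilde w$ is at most $m^{14}$, and $|\tilde w(z)|\le(1+|z|)^{m^{14}}$ everywhere.

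Let $G\in\R^{n\times m}$ be an independent standard Gaussian matrix. Fix odd integers $k_1\in[m^{34},2m^{34}]$ and $k_2\in[m^{19},2m^{19}]$. Using the Frobenius norm for matrices in $\Sigma$, define
\begin{gather*}
X=A_0G/\sqrt m,\qquad U=\Sigma_{m,k_1}(X),\qquad z_{abd}=\sqrt n\,\cT(Ue_a,Ue_b,Ue_d),\\
z'=\Sigma_{m^3,k_2}(z),\qquad x_0=c\,U\tilde w(z').
\end{gather*}

We verify \eqref{eq:invariant} for $s=0$. Since $\rank A_0\le Cm$ and $|A_0u|^2\ge\sigma_0/4$, with probability $1-e^{-cm}$ we have $\|X\|\le C$ and $|X^\top u|^2\ge\sigma_0/8$. Then $U=\vartheta X$ with $\vartheta\in[1/2,1]$, and $\alpha=U^\top u$ satisfies $c\sigma_0\le|\alpha|^2\le C\sigma_0$.

Let $\cS_0$ be the span of $u$, $\Pi_0u$ and the columns of $X$. Its law is $O(u^\perp)$-invariant. Lemma~\ref{lem:subspace} with $B=2m$ gives
\[
\big|z(w)-\kappa_n\sqrt n\ip\alpha w^3\big|\le C\sqrt m\qquad\text{for }|w|\le1 .
\]
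In particular $|z|\le C_\pi m^2\le m^3$, so $z'$ is a multiple of $z$ by a factor in $[1/2,1]$. Put $\hat\alpha=\alpha/|\alpha|$. Since $n\sigma_0^3=m$, we get $|z'(w)-\Gamma\ip{\hat\alpha}w^3|\le C\sqrt m$ for some $\Gamma\ge c\kappa\sqrt m$.

The set $\{\ip{\hat\alpha}w\ge3/4\}$ occupies at least a fraction $8^{-m}$ of the unit ball. Hence the measure defining $\bar w(z')$ gives the set $\{\ip{\hat\alpha}w<1/2\}$ mass at most
\[
8^m\exp\Big(-\frac{19}{64}\Gamma\sqrt m+Cm\Big)\le e^{-m}.
\]
It follows that $\ip{\hat\alpha}{\tilde w(z')}\ge1/3$. With the constant in the definition of $x_0$ small enough, we obtain $|x_0|\le1$ and $\ip u{x_0}\ge c_3\sqrt{\sigma_0}$, for a universal $c_3>0$. The other two bounds in \eqref{eq:invariant} follow from Lemma~\ref{lem:subspace}, because $x_0,\tilde u_0\in\cS_0$ and $\ip{\tilde u_0}u=|\tilde u_0|^2$.

\subsection{Amplifying the overlap}\label{sec:amplify}

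Given $x_s$, write $\sigma=\sigma_{s+1}$ and $A=A_{s+1}$, and define
\begin{equation}\label{eq:round}
v=\sqrt n\,\big((x_s)_i^2\big)_{i\le n},\qquad y=\sigma^{-3/2}Av,\qquad x_{s+1}=\varphi(|y|^2)\,y .
\end{equation}
Here $\varphi$ is a universal polynomial, chosen below. Assume \eqref{eq:invariant} at level $s$, and put $B=\sqrt m$. Each estimate in this subsection fails with probability at most $e^{-cB}$.

Let $V=(E_s+\R u)^\perp$. Since $|v|=\|x_s\|_*^2\le C_2^2$, we can write
\[
v=\beta u+e+r\xi,\qquad e\in E_s,\quad\xi\in V,\quad|\xi|=1,\quad0\le r\le C_2^2,
\]
where $\beta=\cT(\tilde u_s,x_s,x_s)/|\tilde u_s|^2$. We have $\sqrt{m/n}=o(\sigma_0)$ and $\ip u{x_s}^2\le C\sigma_s$. So \eqref{eq:invariant} and the choice of $\Lambda$ give
\[
1\le b:=\beta/\sigma\le C/c_0^2,\qquad y=\sigma^{-3/2}(\beta Au+rA\xi).
\]

\smallskip
\emph{Conditioning.} Let $\cF_s=\sigma(\theta,G,\Pi_s,H\Pi_s)$. The vectors $x_s$ and $\xi$ and the space $V$ are $\cF_s$-measurable. Given $\cF_s$, the law of $H$ is invariant under conjugation by orthogonal maps that fix $V^\perp$ pointwise. To see this, write $H=OH_0O^\top$ with $O$ Haar distributed on $O(u^\perp)$ and independent of $H_0$. Given $H_0$ and $\cF_s$, the matrix $O$ is uniform on a coset of the stabilizer of $(\Pi_s,H\Pi_s)$, and this stabilizer contains all such maps.

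Given $(\theta,G,H)$, let $\xi'$ be uniform on the unit sphere of $V$. Let $Q$ be the reflection that exchanges $\xi$ and $\xi'$, and put $H'=QHQ$. Then
\begin{equation}\label{eq:coupling}
(\theta,H',\xi')\text{ has the same law as }(\theta,H,\xi').
\end{equation}
Since $Qu=u$ and $Q\xi=\xi'$, the inner products below have the same joint law with the spectral data if $\xi$ is replaced by $\xi'$. The trace of the compression of $A$ to $V$ is $\Tr A+O(1)$, and $\rank A\le Cn\sigma^3$. Hence \eqref{eq:sphere} and Lemma~\ref{lem:spectrum} give
\begin{equation}\label{eq:xi}
\begin{aligned}
|A\xi|&\le C\sigma^{3/2},&|\ip{Au}\xi|&\le C\sqrt{\sigma B/n},\\
|\ip{A\xi}\xi|&\le C\sigma^{3/2}\sqrt{B/n},\qquad&|\ip{\Pi_{s+1}u}\xi|&\le C\sqrt{B/n}.
\end{aligned}
\end{equation}
The third bound is the reason for using odd filters.

\smallskip
\emph{The overlap.} As $B=o(n\sigma^3)$, the second quantity in \eqref{eq:xi} is $o(\sigma^2)$. Therefore
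\[
|y|\le Cb,\qquad\ip uy\ge b\sqrt\sigma/6 .
\]
Also $\ip uy\le C\sqrt\sigma\,|y|$, because $y\in E_{s+1}$. We conclude that $\ip uy\ge c_4\sqrt\sigma\,|y|$ and $c\le|y|\le C/c_0^2$, where $c_4$ is universal and does not depend on $c_0$.

Fix $c_0=\min\{c_3,c_4/2\}$. By the Weierstrass theorem, there is a polynomial $\varphi$ with $x\varphi(x^2)\in[1/2,1]$ for all $x\in[c,C/c_0^2]$. Then $|x_{s+1}|\le1$ and $\ip u{x_{s+1}}\ge c_0\sqrt\sigma$.

\smallskip
\emph{The remaining bounds.} Let $\cS=Q\operatorname{span}\{u,Au,A\xi,\Pi_{s+1}u\}$. It is spanned by $u$, $g_{s+1}(H')u$, $g_{s+1}(H')\xi'$ and $\mathbf 1_{J_\sigma}(H')u$. By \eqref{eq:coupling}, its law given $\theta$ is $O(u^\perp)$-invariant. So Lemma~\ref{lem:subspace} applies to $Qx_{s+1}$ and $Q\tilde u_{s+1}$, which lie in $\cS$.

Let $a$ be either $x_{s+1}$ or $\tilde u_{s+1}$. Then $|\ip a\xi|\le C\sqrt{B/n}$ by \eqref{eq:xi}. Moreover, $|\ip a{\xi'}|\le C\sqrt{B/n}$ and $|\xi-\xi'|\ge1$ by \eqref{eq:sphere}. Hence
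\[
|Qa-a|=\frac{2|\ip a{\xi-\xi'}|}{|\xi-\xi'|}\le C\sqrt{B/n},\qquad\|Qa-a\|_*=o(1),\qquad\ip{Qa}u=\ip au .
\]
By \eqref{eq:holder}, the conclusions of Lemma~\ref{lem:subspace} transfer from $Qa$ to $a$. This proves \eqref{eq:invariant} at level $s+1$. The constants $C_2$ and $C_\pi$ come directly from Lemma~\ref{lem:subspace}, so they do not grow with $s$. A union bound over $S=O(\log n)$ rounds completes the proof of \eqref{eq:invariant}.

\smallskip
One round \eqref{eq:round} has degree at most a universal constant $C$ in $(x_s,A_{s+1})$. It also increases $\log(n(1+|x_s|)(1+\max_j\|A_j\|))$ by a factor of at most $C$. Since $S\le\log n/(3\log\Lambda)$, we can fix $C_1$ so that
\begin{equation}\label{eq:growth}
C^S\le n^\eta\le m^{1/4}.
\end{equation}

\subsection{Rare events and the passage to a polynomial}

Let $\cE_0$ be the event that \eqref{eq:invariant} holds for all $s$. We claim that
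\begin{equation}\label{eq:rare}
\E\big[|x_S|^4;\cE_0^c\big]\to0 .
\end{equation}
Define $\cE_2=\{\|X\|_F\le k_1m\}$ and $\cE_1=\cE_2\cap\{|z|\le k_2m^3\}$. We treat three regions in turn, using \eqref{eq:growth} and $\|A_s\|\le1$.

On $\cE_1$, we have $\|U\|_F\le m$ and $z'$ lies in the cube. So $|x_0|\le m$ and $|x_S|\le n^{Cm^{1/4}}$. Since $\Pb(\cE_0^c)\le e^{-c\sqrt m}$, the region $\cE_1\setminus\cE_0$ is negligible.

On $\cE_2$, we still have $\|U\|_F\le m$, so $|x_S|\le n^{Cm^{33+1/4}}$. Apply Lemma~\ref{lem:spectrum} at the scale $\sigma=(m^{34}/n)^{1/3}$, and Lemma~\ref{lem:subspace} to $\cS_0$ with $B=m^{34}$. Except with probability $e^{-cm^{34}}$, they give $|\Pi_0u|^2\le C\sigma$, and they show that on $\cE_2$ every entry of $z$ is at most $C_\pi m^3m^{17}$. Then $|z|\le C_\pi m^{43/2}\le k_2m^3$. Thus $\Pb(\cE_2\setminus\cE_1)\le e^{-cm^{34}}$, and this region is negligible too.

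Finally, for arbitrary matrices $A_0,\dots,A_S$, the vector $x_S$ is a polynomial in their entries of degree at most $K'=Cm^{67+1/4}\le K$, and
\begin{equation}\label{eq:crude}
|x_S|\le\big(n\,(1+\|G\|)\,(1+\max_s\|A_s\|)\big)^{K'}.
\end{equation}
Lemma~\ref{lem:spectrum} at the scale $(K/n)^{1/3}$ gives $\rank A_0\le CK$, except with probability $e^{-cK}$. A chi-square tail bound then gives $\|X\|_F^2\le CK\le(k_1m)^2$, with the same failure probability. So $\Pb(\cE_2^c)\le e^{-cK}$. We have $\E(1+\|G\|)^j\le n^{Cj}$ for $j\le n$, and $K'\log n=o(K)$. Cauchy--Schwarz now shows that $\cE_2^c$ is negligible, which proves \eqref{eq:rare}.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\hat x$ be obtained from $x_S$ by replacing every $A_s$ with $p_s(H)$. It is a polynomial in $Y$ of degree at most
\[
K\ell\le CK^6n^{1/3}=n^{1/3+O(\eta)}.
\]
We show that $\E|\hat x-x_S|^4\to0$.

Suppose first that $\|H\|\le2+\Delta$. Then $\|p_s(H)-A_s\|\le e^{-K^2}$ for all $s$. Restrict the polynomial $x_S$ to the line through $(A_s)_s$ and $(p_s(H))_s$, and apply Markov's inequality for derivatives together with \eqref{eq:crude}. This gives
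\[
|\hat x-x_S|\le K^2e^{-K^2}\big(3n(1+\|G\|)\big)^K,
\]
which is negligible in $L^4$.

Suppose next that $\|H\|=2+x$ with $x>\Delta$. The extremal property of Chebyshev polynomials gives $\|p_s(H)\|\le2T_\ell(1+x/2)\le2e^{\ell\sqrt x}$. By \eqref{eq:crude} and the independence of $G$ and $H$, the contribution of this event is at most
\[
n^{CK}\,\E\big[e^{4K\ell\sqrt x};\,x>\Delta\big].
\]
We have $n\Delta=K^6m/\sigma_0$, so $K\ell=o(n\Delta)$. By \eqref{eq:tail}, the last display is at most $n^{CK}e^{-c_\pi n\Delta^{3/2}}$. This tends to zero, because $n\Delta^{3/2}=K^9m$.

Combining this with \eqref{eq:invariant} and \eqref{eq:rare}, we obtain, with $\delta=c_0\sqrt{\sigma_\pi/\Lambda}$,
\[
\E|\hat x|^4\le1+o(1),\qquad\E\ip{\theta/\sqrt n}{\hat x}\ge\delta-o(1).
\]
The estimator $\delta\sqrt n\,\hat x$ of $\theta$ therefore has normalized error at most $1-\delta^2+o(1)$. The estimator $\delta^2n\,\hat x\hat x^\top$ of $\theta\theta^\top$ has normalized error at most $1-\delta^4+o(1)$, and the same bound holds for its off-diagonal entries. Both have degree $n^{1/3+O(1/\log\kappa)}$.
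\end{proof}

\appendix

\section{Preliminary results}

\subsection{Polynomials of Gaussian observations}

\begin{lem}\label{lem:hermite}
Let $Z$ be standard Gaussian in $\R^d$, and let $v\ge0$. The map $f\mapsto p$ given by $p(x)=\E f(x+\sqrt vZ)$ is a degree-preserving bijection on polynomials, and
\[
\E\big[f(x+\sqrt vZ)^2\big]=\sum_{r\ge0}\frac{v^r}{r!}|\nabla^rp(x)|^2 .
\]
The analogous statement holds with different variances in different blocks of coordinates.
\end{lem}

\begin{proof}
The map changes only terms of lower degree, so it is a bijection. By Gaussian integration by parts, the orthonormal Hermite coefficient of $f(x+\sqrt vZ)$ with multi-index $\alpha$ is $v^{|\alpha|/2}\partial^\alpha p(x)/\sqrt{\alpha!}$. Now apply Parseval's identity.
\end{proof}

\begin{lem}\label{lem:degrade}
Suppose the data $X$ consist of some entries of $Y$, some independent Gaussian variables, and, for each $i$, a vector $c_i\theta_i+Z^{(i)}$ with deterministic $|c_i|^2\le h$ and independent standard Gaussian noise. For every polynomial $f(X)$ of degree at most $D$ and every square-integrable $\phi(\theta)$,
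\[
|\E[\phi(\theta)f(X)]|\le\|P_{h,D}\,\phi\|\,\|f\| .
\]
\end{lem}

\begin{proof}
We can realize $c_i\theta_i+Z^{(i)}$ as $c_iR_i/\sqrt h$ plus independent Gaussian noise of covariance $I-c_ic_i^\top/h$; for $h=0$ it is pure noise. Then $\E[f\mid Y,R]$ is a polynomial of degree at most $D$. It has the same inner product with $\phi$ as $f$, and no larger norm.
\end{proof}

\subsection{The scalar channel}

\begin{lem}\label{lem:entire}
Let $\nu$ be bounded, let $S>0$, and let $\psi$ be entire and real on $\R$. Then
\[
\E[\Theta\psi(\Theta)]^2\le F_\nu(S)\sum_{m\ge0}\frac{S^{-m}}{m!}\E[\psi^{(m)}(\Theta)^2]
\]
whenever the sum is finite.
\end{lem}

\begin{proof}
Put $N(\tau)=\sum_mS^{-m}\psi^{(m)}(\tau)^2/m!$, and choose $\tau_0$ with $N(\tau_0)<\infty$. With $\He_m$ the monic Hermite polynomials, the series
\[
g(y)=\sum_m\frac{S^{-m/2}\psi^{(m)}(\tau_0)}{m!}\He_m(y-\sqrt S\tau_0)
\]
converges in $L^2$ of the law of $\sqrt S\tau_0+Z$. The density of any shifted Gaussian belongs to this space, so $\E g(\sqrt S\tau+Z)=\psi(\tau)$ for every $\tau$.

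If $N(\tau)<\infty$, the same construction at $\tau$ gives a function with the same Gaussian convolution. That function equals $g$ almost everywhere, by uniqueness of the Laplace transform. Hence $\E[g(\sqrt S\tau+Z)^2]=N(\tau)$ for $\nu$-almost every $\tau$. Finally $\E[\Theta\psi(\Theta)]=\E[\Theta g(\sqrt S\Theta+Z)]$, and the claim follows from Cauchy--Schwarz.
\end{proof}

\begin{lem}\label{lem:trunc}
For all $q\ge0$, we have $\Pb(|\Theta|\le M)\,F_{\pi_M}(q)\le F(q)+3e_M$.
\end{lem}

\begin{proof}
Let $g$ be the posterior mean function under $\pi_M$, so that $|g|\le M$. Under $\pi$ we have $F(q)\ge\E[2\Theta g-g^2]$. The event $|\Theta|\le M$ contributes $\Pb(|\Theta|\le M)F_{\pi_M}(q)$. On its complement, $|2\Theta g-g^2|\le3\Theta^2$.
\end{proof}

\subsection{Random matrix estimates}\label{sec:rmt}

Let $W_0$ be a GOE matrix with off-diagonal variance $1/n$. By \cite[Theorem~1]{LR10} for $x\le1$, and by Gaussian concentration for $x\ge1$,
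\begin{equation}\label{eq:edge}
\Pb(\|W_0\|>2+x)\le Ce^{-cnx^{3/2}},\qquad x>0 .
\end{equation}

Let $N(x)$ be the number of eigenvalues of $W_0$ in $[x,\infty)$. Let $\bar N(x)\le Cn(2-x)_+^{3/2}$ be $n$ times the semicircle mass of that half-line. For every $x$ and $B\ge1$, with probability at least $1-Ce^{-B}$,
\begin{equation}\label{eq:count}
|N(x)-\bar N(x)|\le C\sqrt{B(\bar N(x)+B)} .
\end{equation}
For the GUE this is Bernstein's inequality, because the counting function is a sum of independent Bernoulli variables with mean $\bar N(x)+O(1)$ \cite{GT05}. It transfers to the GOE by the Forrester--Rains identity \cite{FR01}, which implies that twice the GUE count is, up to $O(1)$, the sum of two independent GOE counts. See \cite{Dal12} for this argument.

Finally, let $\xi$ be uniform on the unit sphere of $\R^d$, let $a\in\R^d$, and let $A$ be symmetric. By Gaussian tail bounds and the Hanson--Wright inequality \cite{RV13}, for $B\ge1$, with probability at least $1-Ce^{-B}$,
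\begin{equation}\label{eq:sphere}
|\ip a\xi|\le C|a|\sqrt{\frac Bd},\qquad\Big|\ip\xi{A\xi}-\frac{\Tr A}d\Big|\le C\,\frac{\sqrt B\,\|A\|_F+B\|A\|}d .
\end{equation}

\end{document}
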